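\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\newtheorem{definition}{\sc Definition}[section]
\newtheorem{theorem}[definition]{\sc Theorem}
\newtheorem{lemma}[definition]{\sc Lemma}
\newtheorem{proposition}[definition]{\sc Proposition}
\newtheorem{corollary}[definition]{\sc Corollary}
\newtheorem{remark}[definition]{\sc Remark}
\numberwithin{equation}{section}
\newcommand{\vep}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Ha}{\mathcal H^{N-1}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Sharp interface limit with strong irreversibility]{Sharp interface limit of the Allen-Cahn equation with strong irreversibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper determines the sharp interface limit of the Allen-Cahn equation with strong irreversibility, for all times and through singularities. In every dimension, for every initial set of class $C^2$ and under any non-decreasing load, the interfacial energy converges to the perimeter \emph{with multiplicity one}, and the limit front moves by the positive part of mean curvature plus load. No energy convergence, mean convexity or genericity is assumed. The quasi-static limit is included, and a vanishingly small pre-damage of the initial state is shown to survive as a permanent driving force. Under general loads, hidden interfaces can form. In two and three dimensions the front nevertheless keeps unit density and obeys the same law. This gives the singular limits of irreversible phase field systems coupled to heat conduction or, nonlocally, to elasticity.
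\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{S:I}

Damage in a solid does not heal. Phase field models in Damage Mechanics express this by keeping only the positive part of the force acting on the phase parameter. The parameter stands for a sharp front between damaged and sound material, smeared over a layer of thickness $\vep$. One therefore wants to know what such a model describes as $\vep\to0$: how the front moves, and whether the diffuse energy measures the area of the front.

We study these questions for
\begin{equation}\label{iAC}
\tau_\vep u_t=\Big(\Delta u-\frac{W'(u)}{\vep^2}+\frac{f_\vep(x,t)}{\vep}\,q(u)\Big)_+\quad\mbox{in } Q:=\Omega\times(0,\infty).
\end{equation}
Here $\Omega$ is an open subset of $\R^N$ or a flat torus, $\tau_\vep>0$ is a relaxation time, $f_\vep$ is a load, and
$$
q(u):=1-u^2,\qquad W:=\frac{q^2}2,\qquad h(u):=\int_{-1}^uq(s)\,ds,\qquad\sigma:=h(1)=\frac43.
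$$
For $\tau_\vep=1$ and $f_\vep=0$, the function $\sqrt\kappa\,u$ with $\kappa=2/\vep^2$ solves the equation $u_t=(\Delta u-u^3+\kappa u)_+$ studied by Akagi and Efendiev~\cite{AE}. The energy of a solution $u_\vep$ is distributed according to the measures
$$
\mu^\vep_t:=e_\vep(u_\vep(t))\,dx,\qquad e_\vep(u):=\frac\vep2|\nabla u|^2+\frac{W(u)}\vep.
$$
One expects $u_\vep(t)$ to tend to $1$ on a growing set $E_t$ and to $-1$ elsewhere, with a front $\Gamma_t=\partial E_t$ obeying
\begin{equation}\label{law0}
\tau V=(H+f)_+.
\end{equation}
Here $V$ is the outward velocity and $H$ is the mean curvature, which is negative for a ball.

The flow \eqref{law0} changes topology, and its moving parts can run into its resting parts. Past such events the main difficulty is that transition layers may pile up. Their energy then remains in $\lim\mu^\vep_t$ although it is invisible in $E_t$. These \emph{hidden interfaces} enter the balance of forces, so the limit equation does not close in terms of $E_t$. For the classical Allen-Cahn equation they are usually excluded by hypothesis. A further difficulty for \eqref{iAC} is the reaction of the constraint $u_t\geq0$, which has to be identified in the limit.

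The main purpose of this paper is to show that \emph{strong irreversibility excludes hidden interfaces} whenever the load does not decrease, and in particular for the equation of~\cite{AE}. Along a subsequence and at all but countably many times,
$$
\mu^\vep_t\to\sigma\,\Ha\llcorner\Gamma_t+g\,\mathcal L^N\llcorner(\Omega\setminus E_t),
$$
and $\tau V=(H+f+g/\sigma)_+$ holds almost everywhere on the front (Theorem~\ref{T:main}). The constant $g\geq0$ is the energy density initially stored in the sound phase. It vanishes for the usual data. The result is local, so it holds under any boundary condition, and $\tau=0$ is allowed for strictly increasing loads.

The proof has two parts. First, each point changes its phase at most once, so the total energy flux through it is at most $\sigma$. This forces unit density on $\Gamma_t$ and confines hidden energy to the inside of $E_t$. Secondly, a logarithmic estimate for the quotient of the derivatives $\partial_\xi u$ and $u_t$ shows that a layer cannot come to rest after it has started to move. This removes the hidden energy. Neither a monotonicity formula nor the theory of varifolds is used for Theorem~\ref{T:main}.

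Our second purpose is to treat loads which may decrease or depend on the solution, as in coupled systems. Hidden interfaces then do occur (Proposition~\ref{P:film}). For $N=2,3$ we prove that the front still has unit density and obeys \eqref{law0} (Theorem~\ref{T:gen} and Corollary~\ref{C:sys}).

Section~\ref{S:rev} reviews earlier work, and Section~\ref{S:res} states the results. In Section~\ref{S:ob} we estimate the reaction and the gradient. Section~\ref{S:e} collects energy inequalities and determines the density of the front. Section~\ref{S:log} contains the logarithmic estimate. In Section~\ref{S:law} we derive the law of motion, and Section~\ref{S:gen} treats general loads. Appendix~\ref{A:ex} constructs solutions for fixed $\vep$, and Appendix~\ref{A:film} gives the example with a hidden interface.

\medskip
\noindent
{\bf Notation.} ``Locally'' means on $K\times[0,T]$ for each compact $K\subset\Omega$ and each $T>0$. Constants $C$ may depend on $K$ and $T$ but not on $\vep$, and estimates are asserted for small $\vep$. Measures converge in the weak star sense. We often write $u$ for $u_\vep$, and we take further subsequences for auxiliary limits without comment. For a set $E_t$ of locally finite perimeter, $\chi_t=\chi(\cdot,t)$ is its characteristic function, $\Gamma_t$ its reduced boundary in $\Omega$, $\nu$ its outer normal and $E_t^1$ its set of points of density one. We put $|\nabla\chi|:=\Ha\llcorner\Gamma_t\,dt$ and omit $d\Ha$ from surface integrals. If $\rho_\delta$ is a radial mollifier, then $\rho_\delta*\chi_t$ converges $\Ha$-a.e.\ to the function $\chi_t^*$ equal to $1$ on $E_t^1$, to $1/2$ on $\Gamma_t$ and to $0$ elsewhere (see~\cite{Maggi}).

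\section{Irreversible evolution and sharp interface limits}\label{S:rev}

\subsection{Equations with strong irreversibility}
Positive-part equations appear in the crack model of Takaishi and Kimura~\cite{TK} and in irreversible phase change~\cite{BFL}. Scalar prototypes are analyzed in~\cite{AK,AS}. Akagi and Efendiev~\cite{AE} treated well-posedness and long-time behavior for \eqref{iAC} with fixed $\vep$ and no load. They found that the size of the reaction decreases in time, and that the equation is an obstacle problem whose obstacle is the initial datum. Lemma~\ref{L:react} extends the latter fact to loads. Akagi, Kuehn and Nakamura~\cite{AKN} discovered one-dimensional traveling waves which invade a constant state lying above the lower well. That mechanism is the origin of our term $g/\sigma$.

\subsection{The problem of energy convergence}
The classical Allen-Cahn equation converges to mean curvature flow in the level set sense~\cite{ESS}. It also converges in Brakke's sense~\cite{Ilm}, with integer multiplicity~\cite{Ton}, and higher multiplicities can occur~\cite{BS}. Convergence to a distributional solution for the phases is proved in~\cite{LS} under the energy convergence hypothesis of Luckhaus and Sturzenhecker~\cite{LSt}. For mean convex sets this hypothesis has been verified for two time discretizations~\cite{DL,FL}. Forced and coupled equations are treated, with varifolds of uncontrolled multiplicity, in~\cite{Soner,MR2}.

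\subsection{Curvature flow with obstacles}
Almeida, Chambolle and Novaga~\cite{ACN} related $V=H_+$ to an obstacle problem. Regular short-time solutions of obstacle flows are constructed in~\cite{ACN,MN}. Takasao~\cite{Tak} and Nik and Takasao~\cite{NT} used forced Allen-Cahn equations to obtain global Brakke flows away from the obstacles. Laux and Takasao~\cite{LT} obtained distributional solutions for generic level sets. To our knowledge, the singular limit of \eqref{iAC} has not been determined before.

\subsection{Sources of the method}
Proposition~\ref{P:front} is a form of the one-sided minimization in White's theory of mean convex flows~\cite{White}. The elliptic equation for a quotient of two derivatives comes from work on De Giorgi's conjecture~\cite{GG,AC}, and logarithmic test functions come from Moser~\cite{Moser}. Lemma~\ref{L:Modica} is a local version of the inequality of Modica~\cite{Modica} and Ilmanen~\cite{Ilm}. Lemma~\ref{L:normal} adapts the argument of Luckhaus and Modica~\cite{LM}. Theorem~\ref{T:gen} uses a theorem of R\"oger and Sch\"atzle~\cite{RS} on time slices, as in~\cite{MR1,MR2}.

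\section{Convergence to sharp interfaces}\label{S:res}

We take initial data $u_0=u_{0,\vep}:=\Psi_\vep(d)$ under the following assumptions.
\begin{enumerate}
\item[(A1)] $d\in C^2(\Omega)$, $|\nabla d|\leq1$, and $|\nabla d|=1$ near $\Gamma_0:=\{d=0\}$. We put $E_0:=\{d>0\}$.
\item[(A2)] $\Psi_\vep\in C^2(\R;[-1,1])$ and $0\leq\vep\Psi_\vep'\leq q(\Psi_\vep)+\vep$. Moreover, $\Psi_\vep\to\operatorname{sgn}$ and $\vep^{-2}\Psi_\vep'\to0$ uniformly on compact subsets of $\R\setminus\{0\}$.
\item[(A3)] For some constant $g\geq0$,
$$
\Big(\frac\vep2|\Psi_\vep'|^2+\frac{W(\Psi_\vep)}\vep\Big)ds\to\sigma\delta_0+g\,1_{\{s<0\}}\,ds.
$$
\end{enumerate}
These hold with $g=2b^2$, for any $b\geq0$, for the profile
\begin{equation}\label{profile}
\Psi_\vep(s)=\tanh\frac s\vep+\frac{b\sqrt\vep}2\Big(1-\tanh\frac s\vep\Big).
\end{equation}

\begin{definition}\label{D:sol}
Let $f_\vep$ be continuous on $\Omega\times[0,\infty)$. A function $u$ with $|u|\leq1$ is a \emph{solution} of {\rm (P)}$_\vep$ if $u_t$ and $D^2u$ are locally in $L^r$ for every $r<\infty$, \eqref{iAC} holds a.e., and $u(\cdot,0)=u_0$.
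\end{definition}

Then $u$ and $\nabla u$ are continuous on $\Omega\times[0,\infty)$. No boundary condition is imposed. For existence, see Appendix~\ref{A:ex}. Our first theorem concerns monotone loading:
\begin{enumerate}
\item[(M)] $f_\vep$ and $\nabla f_\vep$ are locally Lipschitz in $(x,t)$, $|\nabla f_\vep|\leq C$ locally, and $f_\vep\to f$ locally uniformly. There are constants $\tau,c_0\geq0$ with $\tau+c_0>0$ such that $\tau_\vep\to\tau$ and $\partial_tf_\vep\geq c_0$.
\end{enumerate}

\begin{theorem}[Multiplicity one and the law of motion]\label{T:main}
Let $N\geq1$, assume {\rm (A1)--(A3)} and {\rm (M)}, and put $G:=f+g/\sigma$. Every sequence of solutions of {\rm (P)}$_\vep$ with $\vep\to0$ has a subsequence with the following properties.
\begin{enumerate}
\item[(i)] There are sets $E_t$ of locally finite perimeter, non-decreasing in $t$ and starting from $E_0$, such that $u_\vep(t)\to2\chi_t-1$ in $L^1_{\rm loc}(\Omega)$ for every $t\geq0$.
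\item[(ii)] For all but countably many $t$,
\begin{equation}\label{mult1}
\mu_t^\vep\to\sigma\,\Ha\llcorner\Gamma_t+g(1-\chi_t)\,dx.
\end{equation}
\item[(iii)] The fronts have a mean curvature $H\in L^2_{\rm loc}(|\nabla\chi|)$, that is,
$$
\int_0^\infty\!\!\int_{\Gamma_t}\big(\dv_{\Gamma_t}X+HX\cdot\nu\big)\,dt=0\quad\mbox{for all } X\in C^1_c(Q;\R^N).
$$
\item[(iv)] Let $\tau>0$. Then $t\mapsto\chi_t$ is continuous in $L^1_{\rm loc}(\Omega)$ on $[0,\infty)$, and $\partial_t\chi=V|\nabla\chi|$ with
\begin{equation}\label{law}
\tau V=(H+G)_+\quad|\nabla\chi|\mbox{-a.e.}
\end{equation}
Moreover, $V>0$ a.e.\ off $\Gamma_0$ and $V=0$ a.e.\ on $\Gamma_0$. For all $0\leq t_1<t_2$ and $0\leq\phi\in C_c^1(\Omega)$,
\begin{equation}\label{Brakke}
\int_{\Gamma_{t_2}}\phi-\int_{\Gamma_{t_1}}\phi\leq\int_{t_1}^{t_2}\!\!\int_{\Gamma_t}V\,(\nu\cdot\nabla\phi-H\phi)\,dt.
\end{equation}
\item[(v)] Let $\tau=0$. Then $H+G\leq0$ holds $|\nabla\chi|$-a.e., with equality a.e.\ off $\Gamma_0$.
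\end{enumerate}
\end{theorem}

\begin{remark}
{\rm
\begin{enumerate}
\item[(a)] By \eqref{profile}, a uniform perturbation of size $\sqrt\vep$ of the initial datum changes the law of motion for all times. The constraint freezes the stored energy $g$, and the advancing front releases it.
\item[(b)] Assertion (v) has the form of Griffith's criterion: the driving force $G$ never exceeds the resistance $-H$, and the two agree where the front has advanced. No relation between $\tau_\vep$ and $\vep$ is needed.
\item[(c)] One may take $d\equiv-1$ and $\Psi_\vep(-1)=-1$. Thus the theorem applies in any open set where the solution starts from $-1$, whatever the datum is elsewhere.
\end{enumerate}
}
\end{remark}

Next we drop the monotonicity of the load and assume instead:
\begin{enumerate}
\item[(L1)] $f_\vep$ is continuous. Locally, $f_\vep\leq C$, $f_\vep$ is bounded in $L^r$ for some $r>N+2$, $\nabla f_\vep$ is bounded in $L^2$, and $f_\vep\to f$ in $L^2$.
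\item[(L2)] There are $\Phi_n\in C(Q)$ such that, on compact subsets of $Q$, $\Phi_n\to f$ in $L^2$, $\nabla\Phi_n$ is bounded in $L^2$, and for each $n$ we have $(f_\vep-\Phi_n)_+\to0$ uniformly as $\vep\to0$.
\end{enumerate}
If $f_\vep\to f$ locally uniformly, (L2) holds with $\Phi_n=f$. On $\Gamma_t$ we use the precise representative of $f(\cdot,t)$.

\begin{theorem}[General loads]\label{T:gen}
Let $N\in\{2,3\}$, $\tau_\vep=1$ and $u_0=\tanh(d/\vep)$. Assume {\rm (A1)}, {\rm (L1)} and {\rm (L2)}. Along a subsequence, {\rm (i)} of Theorem~\ref{T:main} holds, $t\mapsto\chi_t$ is continuous in $L^1_{\rm loc}(\Omega)$, and the following are true.
\begin{enumerate}
\item[(i)] For every $t$, $\mu^\vep_t\to\mu_t=\sigma\Ha\llcorner\Gamma_t+\omega_t$, where $\omega_t\geq0$ is concentrated on $E_t^1$.
\item[(ii)] For a.e.\ $t$, $\mu_t/\sigma$ is an integral varifold with a mean curvature vector $\vec H\in L^2_{\rm loc}(\mu_t\,dt)$. On $\Gamma_t$ we have $\vec H=H\nu$, and $\partial_t\chi=V|\nabla\chi|$ with
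$$
V=(H+f)_+\quad|\nabla\chi|\mbox{-a.e.}
$$
\item[(iii)] Inequality \eqref{Brakke} holds with $(\mu_{t_2}(\phi)-\mu_{t_1}(\phi))/\sigma$ on the left.
\end{enumerate}
\end{theorem}

Here $H$ depends on $\Gamma_t$ alone. Indeed, by Menne's theorem~\cite{Menne}, such a varifold is covered a.e.\ by countably many $C^2$ hypersurfaces, and $\vec H$ agrees a.e.\ with their mean curvature.

We apply this to two systems. The first describes irreversible melting on a torus, with temperature $\theta_\vep$:
\begin{equation}\label{heat}
f_\vep=\theta_\vep,\qquad\partial_t\theta_\vep-\Delta\theta_\vep=-\partial_th(u_\vep),\qquad\theta_\vep(0)=\theta_0\in C^2.
\end{equation}
The second describes nonlocal damage of a bounded Lipschitz body $\Omega$. Fix a positive definite elasticity tensor $\mathbb C$, a positive $\alpha\in C^1(\R)$, an even kernel $J\in C_c^1(\R^N)$ and $v_D\in C([0,\infty);H^1(\Omega;\R^N))$. Given $z\in L^1(\Omega)$, let $v$ solve $\dv(\alpha(J*z)\,\mathbb C\nabla^sv)=0$ with $v=v_D(t)$ on $\partial\Omega$. Here $\nabla^s$ is the symmetric gradient, and functions are extended by zero in convolutions. The load is the elastic energy release rate,
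\begin{equation}\label{elast}
f_\vep(t)=\mathcal G(t,h(u_\vep(t))),\qquad\mathcal G(t,z):=-\tfrac12J*\big(\alpha'(J*z)\,\mathbb C\nabla^sv:\nabla^sv\big).
\end{equation}

\begin{corollary}[Coupled systems]\label{C:sys}
Let $N$, $\tau_\vep$ and $u_0$ be as in Theorem~\ref{T:gen}.
\begin{enumerate}
\item[(i)] The system {\rm (P)}$_\vep$, \eqref{heat} has global solutions. Any sequence of them subconverges, in the sense of Theorem~\ref{T:gen} with $f=\theta$, to a solution of the irreversible Stefan problem
$$
\theta_t-\Delta\theta=-\sigma V|\nabla\chi|,\qquad V=(H+\theta)_+,\qquad\theta(0)=\theta_0.
$$
\item[(ii)] Any sequence of solutions of {\rm (P)}$_\vep$, \eqref{elast} subconverges in the same sense, with $V=(H+\mathcal G(t,\sigma\chi_t))_+$.
\end{enumerate}
\end{corollary}

\begin{proposition}[Sharpness]\label{P:film}
In Theorem~\ref{T:gen} it can happen, with smooth loads, that $\Gamma_t=\emptyset$ and $\omega_t\neq0$ for all $t\geq1$. In Theorem~\ref{T:main}, \eqref{mult1} can fail at some time.
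\end{proposition}

\begin{remark}[Scope]
{\rm
We do not prove that the limit is unique. The single-well Ambrosio-Tortorelli energy and the local elastic coupling of~\cite{TK} are not covered.
}
\end{remark}

\section{Obstacle structure and a gradient estimate}\label{S:ob}

Put $F(x,t,u):=\vep^{-2}W'(u)-\vep^{-1}f_\vep q(u)$ and let $\lambda:=\vep(\Delta u-F)_-$ be the reaction. Then \eqref{iAC} reads
\begin{equation}\label{eq}
\vep\tau_\vep u_t=\vep\Delta u-\frac{W'(u)}\vep+f_\vep q(u)+\lambda,\qquad u_t\geq0,\quad\lambda\geq0,\quad\lambda u_t=0.
\end{equation}
By Tso's maximum principle~\cite{Tso}, a $W^{2,1}_{N+1}$ function $v$ with a strict maximum relative to the past satisfies $v_t\geq0$ and $D^2v\leq0$ on a set of positive measure in every backward neighborhood of that point. Hence solutions of (P)$_\vep$ are also viscosity solutions of \eqref{iAC}.

\begin{lemma}\label{L:react}
Let $s\geq0$. For a.e.\ $(x,t)$ with $u(x,t)>u(x,s)$,
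$$
\lambda(x,t)\leq q(u(x,t))\Big(\max_{[s,t]}f_\vep(x,\cdot)-f_\vep(x,t)\Big).
$$
\end{lemma}

\begin{proof}
At a.e.\ such point $(x_0,t_0)$, the function $u(\cdot,t_0)$ has a second order Taylor expansion. Let $\varphi(x)$ be the Taylor polynomial plus $\delta|x-x_0|^2$, with $\delta>0$. On a small closed ball $B$ around $x_0$ we have $u(x,t)\leq u(x,t_0)<\varphi(x)$ for $x\neq x_0$ and $t\leq t_0$.

For $\beta>0$, let $(x_\beta,t_\beta)$ maximize $u-\varphi-\beta(t-t_0)$ over $B\times[s,t_0]$. The maximum is nonnegative, so $x_\beta\to x_0$ and $u(x_\beta,t_\beta)\to u(x_0,t_0)$ as $\beta\to0$. In particular $t_\beta>s$ for small $\beta$. The viscosity inequality gives $0<\tau_\vep\beta\leq(\Delta\varphi-F)_+$, that is, $\Delta\varphi>F$ at $(x_\beta,t_\beta)$. Letting $\beta\to0$ and then $\delta\to0$, we get $\Delta u(x_0,t_0)\geq\min_{t\in[s,t_0]}F(x_0,t,u(x_0,t_0))$. This is the claim.
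\end{proof}

Assume (M) for the rest of this section. By Lemma~\ref{L:react}, $\lambda=0$ in the open set $P:=\{u>u_0\}\subset Q$. Outside $P$, the function $u-u_0$ attains its minimum, so
\begin{equation}\label{contact}
u=u_0\quad\mbox{and}\quad\nabla u=\nabla u_0\quad\mbox{outside } P.
\end{equation}
Let $L:=\tau_\vep\partial_t-\Delta+F_u$. By parabolic regularity, $u,\nabla u\in C^{2,1}(P)$ and $u_t\in W^{2,1}_{r,{\rm loc}}(P)$ for all $r<\infty$, and
\begin{equation}\label{lin}
L\nabla u=\vep^{-1}q(u)\nabla f_\vep,\qquad Lu_t=\vep^{-1}q(u)\,\partial_tf_\vep\geq0\quad\mbox{in } P.
\end{equation}
Moreover, $u_t>0$ in $P$. Otherwise the strong maximum principle would give $u_t(x,\cdot)=0$ back to the last time at which $u(x,\cdot)=u_0(x)$, which is impossible.

\begin{lemma}\label{L:Modica}
Locally, $\vep|\nabla u|\leq(1+C\vep^{1/4})\,(q(u)+\vep^{3/4})$.
\end{lemma}

\begin{proof}
Put $\delta:=\vep^{3/4}$, $\tilde q:=q(u)+\delta$ and $m:=\vep|\nabla u|/\tilde q$. By (A2) and \eqref{contact}, $m\leq1$ outside $P$. We have $F_uq-Fq'=-2q^2/\vep^2$ and $\vep^2F_u=4-6q+O(\vep)$. Hence, in $P$,
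$$
\vep^2L\tilde q=2m^2\tilde q^2-2q^2+\delta\big(4-6q+O(\vep)\big)\geq2(m^2-1)\tilde q^2+\delta.
$$
Where $m>1$, \eqref{lin} gives $\vep^2L(\vep|\nabla u|)\leq C\vep^2\leq\delta$. Since $\vep|\nabla\tilde q|\leq2m\tilde q$, it follows there that
\begin{equation}\label{m}
\vep^2(\tau_\vep m_t-\Delta m)\leq4\vep m|\nabla m|-2\delta m(m^2-1).
\end{equation}

Let $B_\rho(x_0)\Subset\Omega$, $M:=(N+8)/\delta$ and $y(x):=M\vep\rho/(\rho^2-|x-x_0|^2)$. Then $\vep|\nabla y|\leq2y^2/M$ and $\vep^2\Delta y\leq(2N+8)y^3/M^2$. Suppose the maximum of $m-y$ over $B_\rho(x_0)\times[0,T]$ exceeds $1$. It is attained in $P$, at a point where $m>y$ and $m^2-1>y^2$. There \eqref{m} yields
$$
2\delta my^2<\frac{8my^2}M+\frac{(2N+8)y^3}{M^2}\leq\frac{2N+16}M\,my^2=2\delta my^2,
$$
a contradiction. Thus $m(x_0,t)\leq1+M\vep/\rho$.
\end{proof}

In particular, the following hold locally:
\begin{gather}
\vep|\nabla u|\leq C,\qquad f_\vep\leq C,\label{G1}\\
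u_t\,\big(\vep|\nabla u|-q(u)\big)_+\to0\quad\mbox{in } L^1.\label{G2}
\end{gather}
For \eqref{G2} we used $\int_0^Tu_t\,dt\leq2$.

\section{Energy inequalities and the density of the front}\label{S:e}

This section uses only (A1)--(A3), \eqref{G1} and, from Energy Inequality 2 onwards, \eqref{G2}. Test functions $\phi$ are nonnegative, Lipschitz and supported in a fixed compact set $K$. Constants $C$ do not depend on $\phi$ unless indicated.

We first consider the data. By (A2), the derivative of $W(\Psi_\vep)/\vep$ tends to zero uniformly on compact subsets of $\R\setminus\{0\}$. With (A3), this shows that $W(u_0)/\vep$ and $e_\vep(u_0)$ tend to $g(1-\chi_0)$ uniformly on compact subsets of $\Omega\setminus\Gamma_0$. Together with the coarea formula near $\Gamma_0$, this gives \eqref{mult1} at $t=0$.

Choose $\rho>0$ with $|\nabla d|=1$ on $K\cap\{|d|\leq\rho\}$. Let $I_\vep(s)$ be the mass of $[-\rho,\rho]\cap(-\infty,s]$ under the measure on the left of (A3). It is bounded, and $e_\vep(u_0)\leq\nabla(I_\vep(d))\cdot\nabla d+C$ a.e.\ on $K$. Integration by parts gives
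$$
\mu_0^\vep(\phi)\leq C\int(|\nabla\phi|+\phi)\,dx.
$$

\medskip
\noindent
{\bf Energy Inequality 1.} Test \eqref{eq} by $\phi u_t$. Since $\lambda u_t=0$,
\begin{equation}\label{e0}
\mu^\vep_{t_2}(\phi)-\mu^\vep_{t_1}(\phi)=\int_{t_1}^{t_2}\!\!\int\big(f_\vep\phi\,\partial_th(u)-\vep u_t\nabla u\cdot\nabla\phi-\vep\tau_\vep u_t^2\phi\big)\,dx\,dt.
\end{equation}
By \eqref{G1}, the first two terms together are at most $Cu_t(|\nabla\phi|+\phi)$. Hence, for $t\leq T$,
\begin{equation}\label{e1}
\mu^\vep_t(\phi)+\int_0^t\!\!\int\vep\tau_\vep u_t^2\phi\,dx\,dt\leq C\int(|\nabla\phi|+\phi)\,dx.
\end{equation}

Since $|\nabla h(u)|\leq e_\vep(u)$, the functions $h(u_\vep(t))$ are bounded in $BV_{\rm loc}(\Omega)$, and they are non-decreasing in $t$. Also, $\mu_t^\vep(\phi)-C_\phi\int_Ku_\vep(t)\,dx$ is non-increasing. By Helly's selection argument there is a subsequence such that, for \emph{every} $t\geq0$,
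$$
u_\vep(t)\to2\chi_t-1\ \mbox{ in } L^1_{\rm loc}(\Omega),\qquad\mu_t^\vep\to\mu_t.
$$
This proves (i) of Theorem~\ref{T:main}. If $\tau>0$, the Cauchy-Schwarz inequality and \eqref{e1} also give
\begin{equation}\label{Holder}
\|h(u(t_2))-h(u(t_1))\|_{L^1(K)}\leq C|t_2-t_1|^{1/2}.
\end{equation}

By \eqref{e1}, $\mu_t(B_\rho)\leq C\rho^{N-1}$ locally, so $\mu_t$ vanishes on $\Ha$-null sets. Lower semicontinuity gives $\mu_t\geq\sigma\Ha\llcorner\Gamma_t$. Since $W(u)\geq W(u_0)$ wherever $u\leq0$,
\begin{equation}\label{bulk}
\liminf_{\vep\to0}\int\frac{W(u(t))}\vep\,\phi\,dx\geq g\int(1-\chi_t)\phi\,dx.
\end{equation}
The two lower bounds are mutually singular. Therefore the \emph{hidden energy}
$$
\omega_t:=\mu_t-\sigma\Ha\llcorner\Gamma_t-g(1-\chi_t)\,dx
$$
is nonnegative, and $\omega_0=0$.

\medskip
\noindent
{\bf Energy Inequality 2.} By \eqref{G2}, the flux in \eqref{e0} satisfies $\vep u_t|\nabla u|\leq\partial_th(u)+o(1)$ in $L^1$. Hence, for $s\leq T$,
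\begin{equation}\label{e2}
\mu_s(\phi)\leq\mu_0(\phi)+\sigma\int_{E_s\setminus E_0}(|\nabla\phi|+C\phi)\,dx.
\end{equation}
The constant $\sigma$ in front of $|\nabla\phi|$ is exactly what the next proof needs.

\begin{proposition}\label{P:front}
For all $0\leq t\leq s\leq T$,
\begin{equation}\label{e3}
\int(1-\chi_t^*)\phi\,d\omega_s+\sigma\int_{\Gamma_s}\phi\leq\sigma\int_{\Gamma_t}\phi+C_\phi\,|K\cap E_s\setminus E_t|.
\end{equation}
In particular, $\omega_t$ is concentrated on $E_t^1$ for every $t$.
\end{proposition}

\begin{proof}
Insert $\phi\,(1-\rho_\delta*\chi_t)$ in \eqref{e2}. As $\delta\to0$,
$$
\int(\chi_s-\chi_0)\phi\,|\nabla\rho_\delta*\chi_t|\,dx\leq\int_{\Gamma_t}\rho_\delta*\big((\chi_s-\chi_0)\phi\big)\to\int_{\Gamma_t}(\chi_s^*-\chi_0^*)\phi.
$$
Collecting all volume terms in the last summand, we obtain
\begin{align*}
&\int(1-\chi_t^*)\phi\,d\omega_s+\sigma\int_{\Gamma_s}(1-\chi_t^*)\phi\\
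&\qquad\leq\sigma\int_{\Gamma_0}(1-\chi_t^*)\phi+\sigma\int_{\Gamma_t}(\chi_s^*-\chi_0^*)\phi+C_\phi\,|K\cap E_s\setminus E_t|.
\end{align*}
Since $E_0\subset E_t\subset E_s$,
$$
\int_{\Gamma_0}(1-\chi_t^*)\phi=\frac12\int_{\Gamma_0\cap\Gamma_t}\phi=\int_{\Gamma_t}\chi_0^*\phi,\qquad
\int_{\Gamma_s}\chi_t^*\phi=\frac12\int_{\Gamma_s\cap\Gamma_t}\phi=\int_{\Gamma_t}(1-\chi_s^*)\phi.
$$
This gives \eqref{e3}. The last assertion is the case $s=t$.
\end{proof}

Finally, $\chi\in BV_{\rm loc}(Q)$ because $\partial_t\chi\geq0$. Its space-time derivative $D\chi$ is concentrated on the reduced boundary $\Sigma$ of $\{\chi=1\}$ in $Q$. For a.e.\ $t$, the slice of $\Sigma$ at time $t$ coincides with $\Gamma_t$ up to an $\Ha$-null set~\cite[Theorem 18.11]{Maggi}. With $\mu:=\mu_t\,dt=\lim e_\vep(u)\,dx\,dt$, Proposition~\ref{P:front} therefore gives
\begin{equation}\label{Sigma}
\mu\llcorner\Sigma=\sigma|\nabla\chi|.
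\end{equation}
Since $0\leq\chi\leq1$, we also have
\begin{equation}\label{null}
\partial_t\chi\,(Z\times(0,\infty))=0\quad\mbox{for every Lebesgue null Borel set } Z\subset\Omega.
\end{equation}

\section{Absence of hidden interfaces}\label{S:log}

In this section we assume (M). For $a\geq0$, set
$$
k(a):=(1+a)\log(1+a)-a,\qquad j(a):=ak'(a)-k(a)=a-\log(1+a),
$$
and set $k=j=0$ for $a<0$. Both $k(a)/a$ and $j(a)$ increase to infinity. From $j'=a/(1+a)$ and $a/(1+a)\leq\log(1+a)\leq a/\sqrt{1+a}$ we get
\begin{equation}\label{kj}
k\leq a^2,\qquad j\leq a,\qquad(k')^2\leq aj',\qquad j^2\leq a^2j'\qquad(a\geq0).
\end{equation}
The following estimate is the central step. The quotient $a$ in it is essentially the reciprocal of the speed of a level set in the direction $-\xi$.

\begin{lemma}[Logarithmic estimate]\label{L:log}
Let $\xi$ be a unit vector and $B\Subset\Omega$ a ball on which $\partial_\xi u_0<\vep^2$. Put
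$$
p:=\partial_\xi u-\vep^2,\qquad w:=u_t,\qquad a:=p/w\quad\mbox{in } P.
$$
Then, for $\phi\in C_c^1(B)$,
\begin{equation}\label{log}
\tau_\vep\sup_{t\leq T}\int_{\{p>0\}}\vep p^2\,\frac{k(a)}a\,\phi^2\,dx+c_0\int_0^T\!\!\int_{\{p>0\}}q(u)\,p\,j(a)\,\phi^2\,dx\,dt\leq C_\phi.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{contact}, the set $\{p\geq0\}\cap(\supp\phi\times[0,T])$ is a compact subset of $P$. Near this set $w$ is positive and $a\in W^{2,1}_r$. All integrands below are supported in it. Hence no terms arise from the free boundary or from $t=0$.

Let $R:=Lp$. By \eqref{lin}, $R=\vep^{-1}q\,\partial_\xi f_\vep-\vep^2F_u$, so $\vep R^2\leq C(1+e_\vep(u))$. Also,
\begin{equation}\label{quot}
\tau_\vep w^2a_t-\dv(w^2\nabla a)=wLp-pLw=wR-\vep^{-1}qp\,\partial_tf_\vep.
\end{equation}
Since $p_t=\partial_\xi w$ and $pw_t=wp_t-w^2a_t$,
\begin{equation}\label{compat}
\partial_t\big(pw\,k(a)\big)=k(a)\,\partial_\xi(w^2)+j(a)\,w^2a_t.
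\end{equation}
Multiply \eqref{compat} by $\tau_\vep\phi^2$, insert \eqref{quot} and integrate by parts:
\begin{align*}
&\tau_\vep\frac d{dt}\int pwk\,\phi^2\,dx+\int\big(j'w^2|\nabla a|^2+\vep^{-1}qpj\,\partial_tf_\vep\big)\phi^2\,dx\\
&\qquad=\int jwR\,\phi^2\,dx-\int w^2\big(2j\phi\,\nabla\phi\cdot\nabla a+\tau_\vep k'\phi^2\,\partial_\xi a+2\tau_\vep k\phi\,\partial_\xi\phi\big)\,dx.
\end{align*}
By \eqref{kj} and Young's inequality,
\begin{gather*}
2w^2j\,|\phi||\nabla\phi||\nabla a|\leq\tfrac12j'w^2|\nabla a|^2\phi^2+2p_+^2|\nabla\phi|^2,\\
\tau_\vep w^2k'|\nabla a|\,\phi^2\leq\tfrac12j'w^2|\nabla a|^2\phi^2+\tfrac12\tau_\vep^2\,p_+w\,\phi^2.
\end{gather*}
Moreover, $jw\leq p_+$ and $w^2k\leq p_+^2$. The terms containing $\nabla a$ are absorbed, and after multiplication by $\vep$ we are left with
$$
\tau_\vep\frac d{dt}\int\vep pwk\,\phi^2\,dx+c_0\int qpj\,\phi^2\,dx\leq C_\phi\int_{B\cap\{p>0\}}\vep\,(p^2+R^2+pw)\,dx.
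$$
By \eqref{G1}, the right side is at most $C_\phi\int_B(1+e_\vep(u)+u_t)\,dx$. Its time integral is bounded by \eqref{e1}. Since $pw=p^2/a$, this proves \eqref{log}.
\end{proof}

Let $\gamma:=\lim|\nabla h(u)|\,dx\,dt$. Then $\sigma|\nabla\chi|\leq\gamma\leq\mu$, so $\gamma=\gamma_t\,dt$ with $\gamma_t\leq\mu_t$.

\begin{lemma}\label{L:gamma}
For a.e.\ $t$, $\gamma_t$ is concentrated on $\Gamma_t$. In $(\Omega\setminus\Gamma_0)\times(0,\infty)$ we have $\gamma\ll\partial_t\chi$.
\end{lemma}

\begin{proof}
Let $\xi$ and $B$ satisfy the hypothesis of Lemma~\ref{L:log} for all small $\vep$. For $A>0$, put
$$
\delta(A):=\limsup_{\vep\to0}\int_0^T\!\!\int_{\{p>Aw\}}q(u)\,p\,\phi^2\,dx\,dt.
$$
If $c_0>0$, then \eqref{log} gives $\delta(A)\leq C_\phi/j(A)$. If $\tau>0$, then \eqref{log}, the bound on $q^2/\vep$ and the Cauchy-Schwarz inequality give $\delta(A)\leq C_\phi(A/k(A))^{1/2}$. In both cases $\delta(A)\to0$ as $A\to\infty$.

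On $\{p\leq Aw\}$ we have $qp_+\leq A\,\partial_th(u)$. Let $\gamma^\xi:=\lim(\partial_\xi h(u))_+\,dx\,dt$. On $B\times(0,T)$, the measure $\phi^2\gamma^\xi$ is thus bounded by $A\sigma\phi^2\partial_t\chi$ plus a measure of mass at most $\delta(A)$. Hence
\begin{equation}\label{ac}
\gamma^\xi\ll\partial_t\chi\quad\mbox{in } B\times(0,\infty).
\end{equation}

By (A2), every $\xi$ is admissible in a small ball around a point $x_0\notin\Gamma_0$. This proves the second assertion. Around $x_0\in\Gamma_0$, every $\xi$ with $\xi\cdot\nabla d(x_0)<0$ is admissible, because $\Psi_\vep'\geq0$. So each point has a neighborhood with an admissible basis $\xi_1,\dots,\xi_N$. Using $|s|=2s_+-s$, we find there
$$
\gamma\leq C\sum_{i=1}^N\big(2\gamma^{\xi_i}-\sigma\,\partial_{\xi_i}\chi\big)\ll|D\chi|.
$$
Thus $\gamma$ is concentrated on $\Sigma$. The first assertion follows by slicing.
\end{proof}

It remains to control the potential energy inside $E_t$.

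\begin{proof}[Proof of {\rm (ii)} of Theorem~\ref{T:main}]
By \eqref{e1}, $\vep^{3/4}|\nabla u|\to0$ locally in $L^1$. Hence Lemma~\ref{L:Modica} gives $\lim\vep|\nabla u|^2\,dx\,dt\leq\gamma$.

Let $\beta(u):=u_+(1-u)$. Then $\beta\geq0$, $\beta'\leq1$ and $\beta W'\leq0$. Test \eqref{eq} by $\beta(u)\zeta$ with $0\leq\zeta\in C^1_c(Q)$, and use $\lambda\geq0$. Since $\vep u_t$, $\vep\nabla u$ and $q(u)$ tend to zero locally in $L^1$, we get
$$
\iint\frac{\beta|W'|}\vep\,\zeta\,dx\,dt\leq\iint\vep|\nabla u|^2\zeta\,dx\,dt+o(1).
$$
Next, \eqref{e1} with the test function $(\sigma-h(u(t)))\phi$ gives
$$
\int(\sigma-h(u))\phi\,d\mu_t^\vep\leq C\int|\nabla h(u)|\,\phi\,dx+C\int(|\nabla\phi|+\phi)(\sigma-h(u))\,dx.
$$
We have $W\leq2\beta|W'|$ on $[1/2,1]$, and $\sigma-h$ is bounded away from zero on $[-1,1/2]$. So these three estimates control the whole energy. Passing to the limit and localizing in time, we obtain, for a.e.\ $t$ and all $0\leq\phi\in C^1_c(\Omega)$ supported in $K$,
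$$
\mu_t(\phi)\leq C\gamma_t(\phi)+C\int(|\nabla\phi|+\phi)(1-\chi_t)\,dx.
$$
Replace $\phi$ by $\phi\,(\rho_\delta*\chi_t)$ and let $\delta\to0$. This gives, locally,
$$
\chi_t^*\mu_t\leq C\gamma_t+C\,\Ha\llcorner\Gamma_t.
$$
By Lemma~\ref{L:gamma}, the right side is concentrated on $\Gamma_t$. Hence $\mu_t(E_t^1)=0$, and Proposition~\ref{P:front} yields $\omega_t=0$ for a.e.\ $t$.

Finally, take cut-off functions $\phi_i$ exhausting $\Omega$. For all but countably many $t$, the map $s\mapsto\chi_s\in L^1_{\rm loc}(\Omega)$ and all the functions $s\mapsto\mu_s(\phi_i)$ are continuous at $t$. For such $t$, let $s\downarrow t$ in \eqref{e3} through times with $\omega_s=0$. This gives $\omega_t(\phi_i)\leq0$ for all $i$, so $\omega_t=0$.
\end{proof}

\section{Law of motion}\label{S:law}

\subsection{Normal and velocity}\label{Ss:V}
This subsection uses only the results of \S\ref{S:e}. If $a_\vep^2\to m_1$, $b_\vep^2\to m_2$ and $a_\vep b_\vep\to m$ as measures, then
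\begin{equation}\label{CS}
|m|(Z)^2\leq m_1(Z)\,m_2(Z)\quad\mbox{for all Borel sets } Z\Subset Q.
\end{equation}
In particular, $m$ has a density in $L^2_{\rm loc}(m_1)$.

\begin{lemma}\label{L:normal}
Let $b_\vep$ be bounded in $L^2_{\rm loc}(Q)$, and let $b_\vep\sqrt\vep\,\nabla u\to\mathbf B$ and $b_\vep q(u)/\sqrt\vep\to B$ as measures. Then both limits have densities in $L^2_{\rm loc}(\mu)$, and $\mathbf B=-\nu B$ on $\Sigma$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{CS}. For a continuous field $Y$ with $|Y|\leq1$,
$$
\frac12\Big|\sqrt\vep\,\nabla u+\frac{q(u)}{\sqrt\vep}\,Y\Big|^2\leq e_\vep(u)+Y\cdot\nabla h(u)\to\mu-\sigma\,Y\cdot\nu\,|\nabla\chi|.
$$
By \eqref{Sigma} and \eqref{CS}, for compact $Z\subset Q$,
$$
|\mathbf B+YB|(\Sigma\cap Z)^2\leq C\int_Z(1-Y\cdot\nu)\,d|\nabla\chi|.
$$
Now let $Y\to\nu$ pointwise $|\nabla\chi|$-a.e.
\end{proof}

The choices $b_\vep=q(u)/\sqrt\vep$ and $b_\vep=\sqrt\vep\,\partial_iu$ give
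\begin{equation}\label{equi}
\lim\frac{q(u)^2}\vep=\sigma|\nabla\chi|,\qquad\lim\vep\nabla u\otimes\nabla u=\sigma\,\nu\otimes\nu\,|\nabla\chi|\quad\mbox{on } \Sigma.
\end{equation}
If $\tau>0$, we may take $b_\vep=\sqrt\vep\,u_t$. Then $B=\sigma\partial_t\chi$, and $|\mathbf B|\leq C\partial_t\chi$ by \eqref{G1}. Both are concentrated on $\Sigma$. Hence there is $V\geq0$ with
\begin{equation}\label{V}
\partial_t\chi=V|\nabla\chi|,\qquad\vep u_t\nabla u\to-\sigma V\nu\,|\nabla\chi|,\qquad\lim\vep u_t^2\geq\sigma V^2|\nabla\chi|.
\end{equation}
The inequality comes from \eqref{CS} and \eqref{equi}.

\subsection{Balance of forces}
Define the stress $S_\vep:=e_\vep(u)I-\vep\nabla u\otimes\nabla u$. By \eqref{eq},
\begin{equation}\label{stress}
\dv S_\vep=\big(f_\vep q(u)+\lambda-\vep\tau_\vep u_t\big)\nabla u.
\end{equation}

\begin{proof}[Proof of {\rm (iii)--(v)} of Theorem~\ref{T:main}]
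If $\tau=0$, then $\vep\tau_\vep u_t\nabla u\to0$ by \eqref{G1}, and we read $\tau V$ as $0$ below. By (ii) and \eqref{bulk}, $\lim\vep|\nabla u|^2$ vanishes off $\Sigma$. Thus
$$
S_\vep\to\sigma(I-\nu\otimes\nu)|\nabla\chi|+g(1-\chi)I.
$$
Put $\nu_0:=-\nabla d$. Since $\lambda=0$ in $P$, \eqref{contact} gives $\lambda\nabla u=-\lambda\Psi_\vep'(d)\nu_0$. Testing \eqref{stress} by $X\in C^1_c(Q;\R^N)$, we obtain
\begin{align*}
\Lambda(X)&:=\int_0^\infty\!\!\int_{\Gamma_t}\big(\dv_{\Gamma_t}X+(\tau V-G)\,X\cdot\nu\big)\,dt\\
&\phantom{:}=\frac1\sigma\lim_{\vep\to0}\iint\lambda\,\Psi_\vep'(d)\,X\cdot\nu_0\,dx\,dt.
\end{align*}
Testing \eqref{eq} by a cut-off function shows that $\lambda=O(1/\vep)$ in $L^1_{\rm loc}(Q)$. Away from $\Gamma_0$ we have $\Psi_\vep'(d)=o(\vep^2)$. Hence
\begin{equation}\label{VI}
\Lambda(X)\geq0\quad\mbox{whenever } X\cdot\nu_0\geq0\mbox{ near } \Gamma_0\times(0,\infty).
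\end{equation}
In particular, $\Lambda(X)=0$ if $X\cdot\nu_0=0$ there.

Choose $\eta\in C^1_c((-1,1);[0,1])$, equal to $1$ near $0$ and non-decreasing on $(-1,0)$. By \eqref{VI},
$$
\ell(\zeta):=\Lambda\big(\eta(d/\rho)\,\zeta\nu_0\big),\qquad\zeta\in C^1_c(Q),
$$
is a nonnegative functional, independent of $\rho>0$, and $\Lambda(X)=\ell(X\cdot\nu_0)$. Let $\zeta\geq0$. Since $d\leq0$ on $\Gamma_t$,
\begin{align*}
\dv_{\Gamma_t}\big(\eta(d/\rho)\zeta\nu_0\big)&=\eta(d/\rho)\dv_{\Gamma_t}(\zeta\nu_0)-\rho^{-1}\eta'(d/\rho)\,\zeta\,|\nabla_{\Gamma_t}d|^2\\
&\leq\eta(d/\rho)\dv_{\Gamma_t}(\zeta\nu_0).
\end{align*}
Almost everywhere on $\Gamma_t\cap\Gamma_0$ we have $\nu=\nu_0$, and $\tau V=0$ by \eqref{null}. Letting $\rho\to0$, we get
$$
0\leq\ell(\zeta)\leq\int_0^\infty\!\!\int_{\Gamma_t\cap\Gamma_0}(-\Delta d-G)\,\zeta\,dt.
$$
So $\ell$ is given by a locally bounded density with respect to $|\nabla\chi|$. We denote it again by $\ell$. It is nonnegative and vanishes off $\Gamma_0$. This proves (iii), with
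$$
H=\tau V-G-\ell.
$$
Off $\Gamma_0$ we have $H+G=\tau V\geq0$. On $\Gamma_0$ we have $\tau V=0$ and $H+G=-\ell\leq0$. This proves \eqref{law} and (v).

Now let $\tau>0$. Continuity in time follows from \eqref{Holder}. By Lemma~\ref{L:gamma}, $|\nabla\chi|\ll\partial_t\chi$ off $\Gamma_0$, so $V>0$ a.e.\ there. The first two terms on the right of \eqref{e0} are bounded in $L^2(0,T;L^1)$, so they do not concentrate at single times. Using \eqref{V}, we get
\begin{equation}\label{e4}
\mu_{t_2}(\phi)-\mu_{t_1}(\phi)\leq\sigma\int_{t_1}^{t_2}\!\!\int_{\Gamma_t}V\big(\nu\cdot\nabla\phi+(f-\tau V)\phi\big)\,dt.
\end{equation}
Since $V(G-\tau V)=-VH$ and $\omega_{t_2}\geq0$, this gives \eqref{Brakke} when $\omega_{t_1}=0$. For any other $t_1$, approach it from above by such times and use \eqref{e3}.
\end{proof}

\section{General loads and coupled systems}\label{S:gen}

We use the following result, see~\cite[Theorems 4.1 and 5.1, Proposition 4.9]{RS}. It extends from $C^2$ to $W^{2,2}$ functions by approximation.

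\begin{theorem}[R\"oger and Sch\"atzle]\label{T:RS}
Let $N\in\{2,3\}$ and let $U\subset\R^N$ be open. Suppose that $e_\vep(v_\vep)\,dx\to m$ and
$$
\int_U\Big(e_\vep(v_\vep)+\frac1\vep\Big|\vep\Delta v_\vep-\frac{W'(v_\vep)}\vep\Big|^2\Big)\,dx\leq C.
$$
Then $m/\sigma$ is an integral $(N-1)$-varifold, and $\vep|\nabla v_\vep|^2-q(v_\vep)^2/\vep\to0$ in $L^1_{\rm loc}(U)$. Moreover, $e_\vep(v_\vep)I-\vep\nabla v_\vep\otimes\nabla v_\vep\to\Pi\,m$, where $\Pi$ is the projection onto the approximate tangent plane.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{T:gen}]
\emph{Step 1: bounds.} On $\{u>u_0\}$ we apply Lemma~\ref{L:react} with $s=0$. On $\{u=u_0\}$ we have, a.e.,
$$
\vep\Delta u-\frac{W'(u)}\vep=q(u_0)\Big(\Delta d+\frac{2u_0}\vep(1-|\nabla d|^2)\Big),
$$
and $q(u_0)$ is exponentially small where $|\nabla d|<1$. Thus, locally,
\begin{equation}\label{lam}
\lambda\leq C(1+|f_\vep|)\,q(u)+\vep.
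\end{equation}
In the variables $(x/\vep,t/\vep^2)$, the function $u$ solves a heat equation whose right side is bounded in $L^r$ on unit cylinders, since $r>N+2$. Its initial datum is locally bounded in $C^2$. Parabolic estimates give \eqref{G1}. Hence \eqref{e1} and the compactness following it are available.

Applying \eqref{e1} to $\phi^2v^2$, with a cut-off function $\phi$, gives the trace inequality
\begin{equation}\label{trace}
\int_0^T\!\!\int\phi^2v^2\,d\mu^\vep_t\,dt\leq C_\phi\,\|v\|_{L^2}\big(\|v\|_{L^2}+\|\nabla v\|_{L^2}\big),
\end{equation}
with norms over $\supp\phi\times(0,T)$. The same holds for $\mu_t$. By \eqref{lam}, the functions $\lambda/\sqrt\vep$ and
$$
b_\vep:=\frac1{\sqrt\vep}\Big(\vep\Delta u-\frac{W'(u)}\vep\Big)=\frac{\vep u_t-f_\vep q(u)-\lambda}{\sqrt\vep}
$$
are therefore locally bounded in $L^2$.

\emph{Step 2: the varifold.} Fix $U\Subset\Omega$. The set of $t\leq T$ with $\|b_\vep(t)\|^2_{L^2(U)}>M$ has measure at most $C/M$. For fixed $t$, Theorem~\ref{T:RS} applies along every subsequence avoiding this set, always with $m=\mu_t$. By Fatou's lemma, $\mu_t/\sigma$ is integral for a.e.\ $t$. By dominated convergence, followed by $M\to\infty$,
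$$
S_\vep\to\Pi\,\mu,\qquad\vep|\nabla u|^2-q(u)^2/\vep\to0\ \mbox{ locally in } L^1.
$$
Since $(\vep|\nabla u|-q)^2/\vep\leq\big|\vep|\nabla u|^2-q^2/\vep\big|$, the bound on $\vep u_t^2$ now gives \eqref{G2}. Thus \S\ref{S:e} and \S\ref{Ss:V} apply with $g=0$, and (i) follows.

\emph{Step 3: the balance of forces.} By \eqref{trace}, we may approximate $f_\vep$ and $f$ by a fixed smooth function when passing to the limit in $f_\vep q^2/\vep$ and $f_\vep\,\partial_th(u)$. Lemma~\ref{L:normal}, applied to $\lambda/\sqrt\vep$, gives a function $\ell\geq0$ such that
$$
\lim\lambda q(u)/\vep=\sigma\ell\,|\nabla\chi|,\qquad\lim\lambda\nabla u=-\sigma\ell\,\nu\,|\nabla\chi|\quad\mbox{on } \Sigma.
$$
By \eqref{stress}, $\dv S_\vep=-b_\vep\sqrt\vep\,\nabla u$. Lemma~\ref{L:normal}, applied to $b_\vep$, and \eqref{equi} then give $\dv(\Pi\mu)=\vec H\mu$ with $\vec H\in L^2_{\rm loc}(\mu)$ and
\begin{equation}\label{Hgen}
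\vec H=(V-f-\ell)\,\nu\quad\mbox{on } \Sigma.
\end{equation}

\emph{Step 4: there is no reaction where the front moves.} We claim that $\pi:=\lim\lambda|\nabla u|\,dx\,dt$ is singular with respect to $\partial_t\chi$. Fix an open cylinder $Z\Subset Q$ and $n\in\mathbb N$. Cover its time interval by intervals $[s_i,s_{i+1}]$ on which $\Phi_n(x,\cdot)$ oscillates by at most $1/n$, uniformly for $x$ in the base of $Z$. Choose them so that each $\mu_{s_i}$ is rectifiable. Let $t\in[s_i,s_{i+1}]$.

Where $u(t)=u(s_i)$, the gradients agree as well, so $\lambda|\nabla u|=(\lambda/\sqrt\vep)\sqrt\vep\,|\nabla u(s_i)|$. By \eqref{CS}, this contribution to $\pi$ is absolutely continuous with respect to $\mu_{s_i}\otimes dt$. By \eqref{null}, it is singular with respect to $\partial_t\chi$.

Where $u(t)>u(s_i)$, Lemma~\ref{L:react} and (L2) give
$$
\lambda|\nabla u|\leq\big(|\Phi_n-f_\vep|+1/n+o(1)\big)\,e_\vep(u).
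$$
By \eqref{trace}, this contribution has mass at most $C(\|\Phi_n-f\|_{L^2}^{1/2}+1/n)$ in $Z$, the norm being taken on a slightly larger cylinder. Letting $n\to\infty$ proves the claim.

Since $\sigma\ell|\nabla\chi|\leq\pi$, we conclude that $\ell V=0$. With $\ell,V\geq0$ and \eqref{Hgen}, this is (ii). Finally, \eqref{e4} holds as before and gives (iii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:sys}]
(i) Existence is shown in Appendix~\ref{A:ex}. Since $u_t\geq0$, the temperature is subcaloric, so $\theta_\vep\leq\max\theta_0$. The function $\Theta:=\int_0^t\theta_\vep\,ds$ solves
$$
\Theta_t-\Delta\Theta=\theta_0+h(u_0)-h(u),
$$
whose right side is bounded. Hence $\theta_\vep=\Theta_t$ is locally bounded in every $L^r$, $r<\infty$. By \eqref{e0} and \eqref{heat},
$$
\frac d{dt}\Big(\mu^\vep_t(\Omega)+\frac12\|\theta_\vep\|_{L^2}^2\Big)=-\vep\|u_t\|_{L^2}^2-\|\nabla\theta_\vep\|_{L^2}^2.
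$$
So $h(u_\vep)$ is bounded in $L^\infty(0,T;BV)$ and satisfies \eqref{Holder}, and $\theta_\vep+h(u_\vep)$ is bounded in $L^\infty(0,T;L^2)\cap H^1(0,T;H^{-1})$. Along a subsequence, $\theta_\vep\to\theta$ in $C([0,T];H^{-1})$, and by interpolation in $L^2(0,T;L^2)$. This is (L1).

For (L2), take $\Phi_n(t):=e^{(t/n)\Delta}\theta(t-t/n)$ with $n\geq2$. Subcaloricity gives $\theta_\vep(t)\leq e^{(t/n)\Delta}\theta_\vep(t-t/n)$, and the right side tends to $\Phi_n$ uniformly on compact subsets of $Q$. Thus Theorem~\ref{T:gen} applies, and \eqref{heat} passes to the limit in distributions.

(ii) The elastic energy is bounded on $[0,T]$, so $f_\vep$ and $\nabla f_\vep$ are uniformly bounded there. This suffices for Step 1 above. By \eqref{Holder}, $h(u_\vep)\to\sigma\chi$ in $C([0,T];L^1(\Omega))$ along a subsequence. The map $\mathcal G:[0,T]\times L^1(\Omega)\to C(\overline\Omega)$ is continuous. Hence $f_\vep$ converges uniformly, and Theorem~\ref{T:gen} applies.
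\end{proof}

\appendix

\section{Existence of solutions for fixed $\vep$}\label{A:ex}

Let $\Omega$ be a torus. After rescaling time, we may assume $\tau_\vep=1$. We treat a given continuous load and the system \eqref{heat} together.

Put $t_i=i\delta$. On $[t_i,t_{i+1}]$, freeze the load at its value at $t_i$ and solve the standard obstacle problem
$$
\min\{u_t-\Delta u+F,\ u-u(t_i)\}=0
$$
with initial datum $u(t_i)$. In the coupled case, then solve \eqref{heat} on the same interval. If $\Delta u(t_i)$ is bounded, penalization gives a solution with bounded reaction. Comparison gives $u\leq1$, and comparison with time translates gives $0\leq u_t\in L^\infty$. So $u$ solves \eqref{iAC} with the frozen load, and $\Delta u(t_{i+1})$ is again bounded.

On the contact set $\Delta u=\Delta u(t_i)$ a.e., and elsewhere $\Delta u\geq F$. The load is bounded above, in the coupled case by $\max\theta_0$. By induction, $\Delta u\geq-M$ on $[0,T]$, with $M$ independent of $\delta$. Therefore
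$$
|u_t-\Delta u|=|\max\{-F,-\Delta u\}|\leq M+|F|.
$$
In the coupled case, parabolic $L^r$ estimates with large $r$ give, for $y(t):=\sup_{s\leq t}\|\theta(s)\|_\infty^r$,
$$
y(t)\leq C\Big(1+\int_0^t\|u_t\|^r_{L^r}\,ds\Big)\leq C_\vep\Big(1+\int_0^ty\,ds\Big).
$$
By Gronwall's inequality the load is bounded. Hence $u$, and $\theta$ in the coupled case, are bounded in every $W^{2,1}_r$, uniformly in $\delta$.

A weak limit as $\delta\to0$ satisfies the equation in \eqref{eq}, with $u_t\geq0$ and $\lambda\geq0$. The quantity
$$
\frac1\vep\int_0^T\!\!\int\lambda u_t\,dx\,dt=\int_0^T\!\!\int(u_t^2+Fu_t)\,dx\,dt+\frac12\Big[\|\nabla u\|_{L^2}^2\Big]_0^T
$$
vanishes for the approximations and is lower semicontinuous along them. Thus $\lambda u_t=0$ in the limit, which is therefore a solution.

\section{Proof of Proposition~\ref{P:film}}\label{A:film}

Let $\Omega=(\R/4\mathbb Z)^N$ with $|x_1|\leq2$. Choose $d=d(x_1)$ as in (A1), with $E_0=\{|x_1|>1\}$, $d=|x_1|-1$ for $1/2\leq|x_1|\leq3/2$, and $d\leq-1/2$ for $|x_1|\leq1/2$. Take
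$$
\tau_\vep=1,\qquad u_0=\tanh(d/\vep),\qquad f_\vep=2(1-\sqrt\vep)(1-t),
$$
and solutions depending only on $(x_1,t)$. In terms of $y=(1+u)/(1-u)$, equation \eqref{iAC} reads $y_t=(\mathcal Ny)_+$, where
$$
\mathcal Ny:=\Delta y-\frac{4y}{\vep^2}+\frac2{1+y}\Big(\frac{4y^2}{\vep^2}-|\nabla y|^2\Big)+\frac{2f_\vep}\vep\,y.
$$
Put
$$
s(t):=\int_0^t(f_\vep)_+\,dt+\vep t,\qquad A_\pm:=e^{2(\pm x_1-1+s(t))/\vep},\qquad c:=e^{-1/\vep},
$$
and $Y:=A_++A_-+c$. For $t\leq T$ and small $\vep$ we have $s\leq1-\sqrt\vep/2$. Hence $4A_+A_-\leq2e^{-1/\sqrt\vep}(A_++A_-)$, and
\begin{align*}
\mathcal NY&\leq-\frac{4c}{\vep^2}+\frac8{\vep^2}\big(4A_+A_-+2c(A_++A_-)+c^2\big)+\frac{2f_\vep}\vep\,Y\\
&<\frac2\vep(f_\vep+\vep)(A_++A_-).
\end{align*}
Thus $Y_t>(\mathcal NY)_+$. So $\bar u:=(Y-1)/(Y+1)$ is a strict supersolution, and $\bar u>u$ at $t=0$. A first contact cannot occur at the concave corner $|x_1|=2$, because $u$ is $C^1$ in $x$. It cannot occur elsewhere, because $u$ is a viscosity subsolution. Therefore $u_\vep<\bar u$.

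It follows that $u_\vep\to-1$ on $\{x_1=0\}$ at every time, and that $E_t\subset\{|x_1|\geq(1-t)^2\}$ for $t<1$. For a.e.\ $t<1$, the limit varifold consists of planes and $\Gamma_t$ contains at least two of them. By Theorem~\ref{T:gen}, they move with speed $2(1-t)$. Integrating the volume, we get $E_t=\Omega$ for $t\geq1$. Since $u_\vep\to-1$ on $\{x_1=0\}$ and $e_\vep(u)\geq|\partial_1h(u)|$, we conclude that
$$
\omega_t\geq2\sigma\,\Ha\llcorner\{x_1=0\}\quad\mbox{for all } t\geq1.
$$

For the second assertion take $f_\vep\equiv1-\sqrt\vep$, which satisfies (M). The same barrier is valid for $t\leq1$, and Theorem~\ref{T:main} gives $V=1$ for $t<1$. Hence $E_1=\Omega$ and $\omega_1\neq0$. \qed

\end{document}
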